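\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\F{\mathscr F}
\def\m{\mathbf m}\def\d{\,\mathrm d}\def\e{\mathrm e}
\def\<{\langle}\def\>{\rangle}\def\HS{\mathscr L_{HS}}

\title{\bf A Short Proof of Well-Posedness for Monotone Stochastic
Equations and Generalized Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the existence and uniqueness
theorem of Ren, R\"ockner and Wang for monotone stochastic equations with
Orlicz-type growth, and of its application to porous medium and fast
diffusion equations. It\^o's formula in a general Gelfand triple is read
off from one identity for backward time averages. The solution is built
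from explicit Euler approximations and identified by a monotonicity
argument at fixed $(t,\omega)$.
\end{abstract}

\section{Introduction}

Our purpose is to simplify the solution theory for the stochastic partial
differential equation
\begin{equation}\label{PM}
 \mathrm dX_t=\big(L\Psi(t,X_t)+\Phi(t,X_t)\big)\d t+B(t,X_t)\d W_t .
\end{equation}
One may think of $L=\Delta$ and of $\Psi(s)$ as a sum of terms
$\operatorname{sign}(s)|s|^{r_i}$. Exponents $r_i>1$ describe porous media
and exponents $r_i<1$ describe fast diffusion. The energy of such an
equation is an Orlicz modular, which need not be a power of a norm.
Ren, R\"ockner and Wang \cite{RRW} therefore extended the variational
theory of Pardoux \cite{P} and Krylov and Rozovskii \cite{KR} to equations
in a Gelfand triple $V\subset H\subset V^*$ whose coercivity and growth are
measured by a general function $R$ on $V$. Their abstract result is
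\cite[Theorem 2.1]{RRW}, and its application to \eqref{PM} is
\cite[Theorem 3.9]{RRW}. We prove both.

The proof in \cite{RRW}, like the textbook proof of the classical case in
\cite{LR}, has two demanding ingredients. The first is It\^o's formula for
$|X_t|_H^2$, together with the continuity of $X$ in $H$. In
\cite{KR,GK,RRW,LR,GS} it is proved along specially selected partitions of
the time interval and then extended to the remaining times. Krylov
\cite{K13} found a short proof when $V$ is a Hilbert space, which excludes
\eqref{PM} in general. He doubted that a simple proof exists for Banach
spaces, and in \cite{K16} he regarded smoothing in time as unsuited to the
stochastic case. The second ingredient is the Galerkin method, which rests
on a separate existence theorem for finite-dimensional monotone equations
\cite{K99}. Alternatives to it are the discretization schemes of Gy\"ongy
and Millet \cite{GM} and the infinite-dimensional approximation of
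Marinelli, Scarpa and Stefanelli \cite{MSS}. In addition, \cite{RRW} needs a
duality theory for a Banach space $K$ of processes adapted to $R$.

Our argument uses no selected partitions, no finite-dimensional existence
theorem and no duality for $K$. It rests on three observations.
\begin{enumerate}
\item[(1)] The average of $X$ over $[t-h,t]$ is adapted, $V$-valued and
absolutely continuous. The ordinary product rule therefore gives an exact
identity, \eqref{key} below. As $h\to0$ it yields one inequality in It\^o's
formula at \emph{every} time, and equality at almost every time. Lower
semicontinuity of the norm gives the other inequality, and the continuity
of the paths follows.
\item[(2)] The monotonicity method needs only an approximate energy
inequality. A stopped explicit Euler scheme has one, so no equation has to
be solved on the way.
\item[(3)] After passing to convex combinations, the limit can be
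identified at each fixed $(t,\omega)$. All that is needed of $R$ is then a
linear lower bound and a polynomial upper bound.
\end{enumerate}

Several ideas are borrowed. The regularized quadratic variation, and the
algebra behind \eqref{key}, belong to the calculus via regularization of
Russo and Vallois \cite{RV}. The inequality \eqref{squeeze} is a form of
the one used on partitions in \cite{KR}. A lower bound at all times is
combined with weak lower semicontinuity in Krylov's deterministic note
\cite{K16}. Euler approximations are used to prove existence in \cite{K99}
and, for $V^*$-valued drifts, in \cite{GM,GSS}. The last step is Minty's
device \cite{M}, and subsequences depending on $(t,\omega)$ are familiar
from pseudo-monotone problems, see e.g.\ \cite{RSZ}. We know of no earlier
proof that combines these ideas as in (1)--(3).

Section 2 contains the abstract result, Theorem \ref{T}. Section 3 treats
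\eqref{PM}, see Theorem \ref{TPM}. It\^o's formula is proved in the
Appendix, which uses only the notation of Section 2. No result of
\cite{RRW} is used.

\section{Stochastic equations with monotone coefficients}

Fix $T>0$. Let $W$ be a cylindrical Brownian motion on a separable Hilbert
space $G$, with respect to a stochastic basis $(\Omega,\F,\F_t;P)$
satisfying the usual conditions. Let $H$ be a separable Hilbert space and
$V$ a reflexive Banach space embedded densely and continuously in $H$. Then
$V\subset H\subset V^*$, and $V$, $V^*$ are separable. We write
$\|\cdot\|$ and $\|\cdot\|_*$ for the norms of $V$ and $V^*$, and $|\cdot|$
for those of $H$ and of the Hilbert--Schmidt space $\HS=\HS(G;H)$. Both the
duality and the inner products are denoted by $\<\cdot,\cdot\>$. Spaces such
as $L^p(V)$, and the words ``a.e.'', refer to $\mathrm dt\times P$ on
$[0,T]\times\Omega$ unless stated otherwise. The constant $C$ may change
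from line to line.

Orthonormalizing a dense sequence of $V$ gives an orthonormal basis $(e_i)$
of $H$ whose span is dense in $V$. For $y\in V^*$ put
$P_ny=\sum_{i\le n}\<y,e_i\>e_i$, and set $|y|=\infty$ if $y\notin H$. Then
$|P_ny|\uparrow|y|$, so
\begin{equation}\label{lsc}
 |\cdot|\ \text{ is lower semicontinuous on }V^*.
\end{equation}
By reflexivity,
\begin{equation}\label{weak}
 x_n\to x\text{ in }H,\quad \sup_n\|x_n\|<\infty
 \quad\Longrightarrow\quad x\in V,\quad x_n\to x\text{ weakly in }V.
\end{equation}
In particular closed balls of $V$ are closed in $H$. So if $X$ is
progressively measurable in $H$, then $X1_{\{X\in V\}}$ is progressively
measurable in $V$. We use this version whenever $X$ must be $V$-valued under
an integral.

From stochastic calculus in Hilbert space (see \cite[Chapter 4]{DZ}) we need
the following. If $\mathrm dS=b\d t+Z\d W$ with $b$ taking values \emph{in
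$H$} and $\int_0^T(|b|+|Z|^2)\d t<\infty$ a.s., then
\begin{equation}\label{classical}
 \mathrm d|S|^2=(2\<b,S\>+|Z|^2)\d t+2\<S,Z\d W\>,
\end{equation}
and polarization gives the product rule. The integral
$\int_0^\cdot\<\phi,Z\d W\>$ is a continuous local martingale with quadratic
variation at most $\int_0^T|\phi|^2|Z|^2\d t$. Hence it tends to zero
uniformly in probability when this bound tends to zero in probability. By
Davis' inequality, its expected supremum is at most
$C\,\E(\int_0^T|\phi|^2|Z|^2\d t)^{1/2}$.

The equation to be solved is
\begin{equation}\label{E}
 \mathrm dX_t=A(t,X_t)\d t+B(t,X_t)\d W_t,
\end{equation}
with progressively measurable coefficients $A$ and $B$ that map
$[0,T]\times V\times\Omega$ into $V^*$ and $\HS$ respectively. Let
$R:V\to[0,\infty)$ be a Borel function with $R(0)=0$. We assume that there
are constants $p>1$, $c\in\R$, $C,c_1,c_2,c_3>0$ and nonnegative
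$f,g\in L^1(\R)$ such that the following hold on $[0,T]\times\Omega$ for
all $u,v,x\in V$.
\begin{enumerate}
\item[\bf(R)] $\|v\|\le C(1+R(v))$ and $R(v)\le C(1+\|v\|^p)$.
\item[\bf(H1)] $\lambda\mapsto\<A(t,u+\lambda v),x\>$ is continuous on $\R$.
\item[\bf(H2)] $2\<A(t,u)-A(t,v),u-v\>+|B(t,u)-B(t,v)|^2\le c|u-v|^2$.
\item[\bf(H3)] $2\<A(t,v),v\>+|B(t,v)|^2\le c_1|v|^2-c_2R(v)+f_t$.
\item[\bf(H4)] $|\<A(t,v),u\>|\le g_t+c_3(R(v)+R(u))$.
\end{enumerate}
Here $f,g\in L^1(\R)$ means, by our convention, that $f$ and $g$ are real
processes integrable for $\mathrm dt\times P$. Conditions
{\bf(H1)}--{\bf(H4)} are those of \cite{RRW}. Instead of {\bf(R)}, that
paper imposes a condition {\bf(K)}, which includes the following. Write
$\mathscr R(z)=\E\int_0^TR(z_t)\d t$.
\begin{enumerate}
\item[\bf(K$_0$)] There is a reflexive Banach space $K$ with continuous
embeddings $L^p(V)\subset K\subset L^1(V)$ such that
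$W_1(\mathscr R(z))\le\|z\|_K\le W_2(\mathscr R(z))$ for $z\in K$. The
functions $W_i$ are locally bounded on $[0,\infty)$, and
$W_i(r)\to W_i(\infty)=\infty$ as $r\to\infty$.
\end{enumerate}

\paragraph{Remark 2.1.} (1) \emph{Condition {\bf(K$_0$)} implies {\bf(R)},
and $K=\{z\in L^1(V):\mathscr R(z)<\infty\}$.} Indeed, a subset of $K$ is
bounded if and only if $\mathscr R$ is bounded on it. Consider the processes
$z=1_{[0,a]}v$, $v\in V$, for which $\mathscr R(z)=aR(v)$. With
$a=T/(1+R(v))$ they are bounded in $K$, hence in $L^1(V)$. This is the first
inequality in {\bf(R)}. With $a=T/(1+\|v\|^p)$ they are bounded in $L^p(V)$,
hence in $K$, which gives the second. Clearly $\mathscr R<\infty$ on $K$.
Conversely, let $z\in L^1(V)$ with $\mathscr R(z)<\infty$. The truncations
$z1_{\{\|z\|\le n\}}$ are bounded in $K$ and tend to $z$ in $L^1(V)$, so
$z\in K$ by reflexivity.

(2) With $p'=p/(p-1)$ we have
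\begin{equation}\label{growth}
 \|A(t,v)\|_*^{p'}+|B(t,v)|^2\le C\big(1+f_t+g_t+R(v)+|v|^2\big).
\end{equation}
For $B$, combine {\bf(H3)} with {\bf(H4)} for $u=v$. For $A$, let
$r^p=1+g_t+R(v)$ and take the supremum over $\|u\|=r$ in {\bf(H4)}. By
{\bf(R)} this gives $r\|A(t,v)\|_*\le Cr^p$.

\paragraph{Definition 2.1.} A \emph{solution} of \eqref{E} is an adapted
process $X$, continuous in $H$, such that $X\in V$ a.e.,
$\E\int_0^T(|X_t|^2+R(X_t))\d t<\infty$, and the integrated form of
\eqref{E} holds in $V^*$ for all $t\in[0,T]$, almost surely.

\medskip
The integrals exist by \eqref{growth}. By Remark 2.1(1), under {\bf(K)} this
is the notion of solution in \cite{RRW}, and the next theorem contains
\cite[Theorem 2.1]{RRW}.

\begin{thm}\label{T}
Assume {\bf(R)} and {\bf(H1)}--{\bf(H4)}. For each $\F_0$-measurable $X_0$
with $\E|X_0|^2<\infty$, equation \eqref{E} has exactly one solution, and
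$\E\sup_{t\le T}|X_t|^2<\infty$. If $A$ and $B$ do not depend on
$(t,\omega)$, the solution is a Markov process.
\end{thm}

Uniqueness is a case of part (1) of the following statement, which is
\cite[Proposition 2.2]{RRW} in the present setting. Part (2) relies on
Theorem \ref{T} and is not used in its proof.

\begin{prp}\label{P} Under the assumptions of Theorem \ref{T}:

{\rm(1)} Two solutions $X,X'$ with square integrable initial values satisfy
\begin{equation}\label{stab}
 \E|X_t-X'_t|^2\le\e^{ct}\,\E|X_0-X'_0|^2 .
\end{equation}

{\rm(2)} If $A$ and $B$ do not depend on $(t,\omega)$, the transition
semigroup $(\mathcal P_t)$ is Feller, and
$\operatorname{Lip}(\mathcal P_tF)\le\e^{ct/2}\operatorname{Lip}(F)$ for
Lipschitz $F:H\to\R$. If also $c<0$, there is a unique invariant probability
measure $\mu$. It has a finite second moment, and
\[
 |\mathcal P_tF(x)-\mu(F)|^2\le
 \e^{ct}\operatorname{Lip}(F)^2\,\mu(|x-\cdot|^2).
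\]
\end{prp}

\begin{proof}
(1) By {\bf(R)} and {\bf(H4)}, Theorem \ref{TI} applies to $X-X'$ with
$\gamma=C(1+g+R(X)+R(X'))$. By {\bf(H2)}, $\e^{-ct}|X_t-X'_t|^2$ is at most
$|X_0-X'_0|^2$ plus a local martingale starting at zero. Localization and
Fatou's lemma give \eqref{stab}.

(2) The first assertions follow from \eqref{stab}. So does the fact that
$\nu\mapsto\nu\mathcal P_t$ is $\e^{ct/2}$-Lipschitz on the complete
quadratic Wasserstein space over $H$. If $c<0$, these maps are commuting
strict contractions for $t>0$, so they have a common fixed point $\mu$.
Integrating $|\mathcal P_tF(x)-\mathcal P_tF(y)|\le
\e^{ct/2}\operatorname{Lip}(F)|x-y|$ against $\mu(\mathrm dy)$ gives the
estimate. Thus $\mathcal P_tF\to\mu(F)$ pointwise for bounded Lipschitz $F$,
which excludes other invariant probability measures.
\end{proof}

For existence we may increase $c$, so let $c\ge c_1$. Put $w_t=\e^{-ct}$ and
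\[
 q(t,v)=2\<A(t,v),v\>+|B(t,v)|^2-c|v|^2 .
\]
Then {\bf(H3)} gives
\begin{equation}\label{coer}
 f_t-q(t,v)\ge c_2R(v).
\end{equation}

\begin{lem}\label{L}
There are progressively measurable processes $u^n,Y^n,Z^n$ with values in
$V,V^*,\HS$, and measurable processes $\rho^n\ge0$, such that the following
hold with
\[
 X^n_t=P_n\Big(X_0+\int_0^tY^n_s\d s+\int_0^tZ^n_s\d W_s\Big),
 \qquad S^n=\sup_{t\le T}|X^n_t|^2 .
\]
\begin{enumerate}
\item[\rm(i)] Almost surely, for all large $n$, we have on $[0,T]$
\[
 Y^n=A(\cdot,u^n),\qquad Z^n=B(\cdot,u^n),\qquad \rho^n=f-q(\cdot,u^n).
\]
\item[\rm(ii)] $X^n-u^n\to0$ in $H$ a.e.
\item[\rm(iii)] $\sup_n\E\big[S^n+\int_0^T(|u^n|^2+\|Y^n\|_*^{p'}
+|Z^n|^2)\d t\big]<\infty$.
\item[\rm(iv)] $\E\big[w_T|X^n_T|^2+\int_0^Tw\rho^n\d t\big]\le
\E\big[|X_0|^2+\int_0^Twf\d t\big]+n^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $n$. For $h>0$ let $\kappa(s)=h\lfloor s/h\rfloor$. By \eqref{growth},
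the formula
\[
 \xi_t=P_nX_0+\int_0^tP_nA(s,\xi_{\kappa(s)})\d s
 +\int_0^tP_nB(s,\xi_{\kappa(s)})\d W_s
\]
defines a continuous process $\xi$, one interval of length $h$ after
another. Let $\tau_n=\inf\{t\le T:|\xi_t|\ge n\}$, with
$\inf\emptyset=\infty$, and let $\chi_t=1_{\{t<\tau_n\}}$. Set
\[
 u^n=\chi\,\xi_{\kappa},\quad Y^n=\chi A(\cdot,u^n),\quad
 Z^n=\chi B(\cdot,u^n),\quad \rho^n=f-\chi\,q(\cdot,u^n).
\]
Then $X^n=\xi_{\cdot\wedge\tau_n}$, and $\rho^n\ge c_2R(u^n)$ by
\eqref{coer}.

Where $\chi=1$, both $X^n$ and $u^n$ lie in the ball of radius $n$ of the
finite-dimensional space $P_nH$. So {\bf(R)} and \eqref{growth} give
$\|Y^n\|_*+|Z^n|^2\le\Gamma:=C_n(1+f+g)$. Here and below $C_n\ge1$ does not
depend on $h$. The process $\delta=\chi|X^n-u^n|$ is bounded by $2n$, and
\[
 \E\delta_s\le C_n\E\int_{\kappa(s)}^s\Gamma\d r
 +\Big(\E\int_{\kappa(s)}^s\Gamma\d r\Big)^{1/2}\longrightarrow0
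 \qquad(h\to0).
\]
By dominated convergence, $\E\int_0^T\Gamma\delta\d t\to0$ as $h\to0$. Hence
we can, and do, choose $h=h(n)$ so that
\[
 \eta^n:=\delta+\chi\big|2\<Y^n,X^n-u^n\>+c|u^n|^2-c|X^n|^2\big|
 \le C_n\Gamma\delta
\]
satisfies $\E\int_0^T\eta^n\d t\le n^{-2}$.

Both where $\chi=1$ and where $\chi=0$ we have
\[
 2\<Y^n,X^n\>+|P_nZ^n|^2-c|X^n|^2\le f-\rho^n+\eta^n .
\]
Therefore \eqref{classical} yields
\begin{equation}\label{energy}
 w_t|X^n_t|^2+\int_0^tw\rho^n\d s\le|X_0|^2+\int_0^tw(f+\eta^n)\d s
 +2\int_0^tw\<X^n,Z^n\d W\>.
\end{equation}
The last term is a martingale, since $|X^n|^2|Z^n|^2\le n^2\Gamma$. Taking
expectations proves (iv). It also bounds $\sup_t\E|X^n_t|^2$ and
$\E\int_0^TR(u^n)\d t$ uniformly in $n$. As
$|u^n_s|\le|X^n_{\kappa(s)}|$, the integral in (iii) is now controlled by
\eqref{growth}. Next, $S^n\le n^2+|X_0|^2$ is integrable, and \eqref{energy}
with Davis' inequality gives $\E S^n\le C+C(\E S^n)^{1/2}$. This proves
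(iii).

Finally, $P(\tau_n\le T)\le n^{-2}\E S^n$ is summable, so (i) follows from
the Borel--Cantelli lemma. Since $\sum_n\eta^n<\infty$ a.e., (ii) follows as
well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
(a) \emph{The candidate.} By (iii), the sequence $(u^n,Y^n,Z^n)$ is bounded
in the reflexive space of progressively measurable elements of
$L^2(H)\times L^{p'}(V^*)\times L^2(\HS)$. By weak compactness and Mazur's
lemma there are finite convex combinations
$\tilde a^n=\sum_{k\ge n}\alpha^n_ka^k$ such that
\[
 (\tilde u^n,\tilde Y^n,\tilde Z^n)\to(u,Y,Z)
 \quad\text{in that space and a.e.}
\]
We use the same deterministic weights for every sequence. Define
\[
 X_t=X_0+\int_0^tY_s\d s+\int_0^tZ_s\d W_s,\qquad
 \rho=\liminf_n\tilde\rho^n .
\]
The process $X$ is continuous in $V^*$, and $P_j\tilde X^n_t\to P_jX_t$ in
$L^1(P)$ for all $j$ and $t$. By (ii), $\tilde X^n\to u$ in $H$ a.e., so
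$X=u$ a.e. It follows that $|X_t|^2\le\liminf_n\tilde S^n$ a.e. By
\eqref{lsc} this holds for all $t$, almost surely. Hence, by Fatou's lemma,
\[
 \E\sup_{t\le T}|X_t|^2<\infty .
\]
Fatou's lemma also gives $\E|P_jX_T|^2\le\liminf_n\E|\tilde X^n_T|^2$ for
each $j$. Letting $j\to\infty$, and using (iv), the convexity of $|\cdot|^2$
and Fatou's lemma for $\rho$, we obtain
\begin{equation}\label{limenergy}
 \E\Big[w_T|X_T|^2+\int_0^Tw\rho\d t\Big]
 \le\E\Big[|X_0|^2+\int_0^Twf\d t\Big].
\end{equation}
In particular $\rho$ is integrable.

(b) \emph{It\^o's formula applies.} Call $(t,\omega)$ \emph{good} if
$\omega$ is as in (i), $\rho_t<\infty$, and
$(\tilde u^n_t,\tilde Y^n_t,\tilde Z^n_t)\to(X_t,Y_t,Z_t)$ in
$H\times V^*\times\HS$. Almost every point is good. To each good point attach
a subsequence along which $\tilde\rho^n_t\to\rho_t$. No measurability of
this choice is needed. For large $k$, \eqref{coer} and {\bf(R)} give
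\[
 c_2R(u^k_t)\le\rho^k_t,\qquad \|u^k_t\|\le C(1+\rho^k_t).
\]
So by \eqref{weak}, $X_t\in V$, $\|X_t\|\le C(1+\rho_t)$, and
$\tilde u^n_t\to X_t$ weakly in $V$ along the attached subsequence.

Put $\gamma=C(1+g+\rho)$ with $C$ large, and let $(r,\omega)$ and
$(s,\omega)$ be good. Average {\bf(H4)} for $Y^k_r=A(r,u^k_r)$ over $k$, and
take the limit along the subsequence attached to $(r,\omega)$. This gives
\[
 |\<Y_r,v\>|\le\gamma_r+c_3R(v),\qquad v\in V .
\]
Now take $v=u^k_s$, average, and take the limit along the subsequence
attached to $(s,\omega)$. We get $|\<Y_r,X_s\>|\le\gamma_r+\gamma_s$.

Thus Theorem \ref{TI} applies. It shows that $X$ is continuous in $H$ and
that
\[
 \E\,w_T|X_T|^2=\E|X_0|^2
 +\E\int_0^Tw\big(2\<Y,X\>+|Z|^2-c|X|^2\big)\d t .
\]
The stochastic integral has mean zero by Davis' inequality and (a).
Comparison with \eqref{limenergy} gives
\begin{equation}\label{defect}
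 \E\int_0^TwD\d t\le0,\qquad
 D:=2\<Y,X\>+|Z|^2-c|X|^2-f+\rho .
\end{equation}

(c) \emph{Identification.} Fix a good point and omit it from the notation.
For $v\in V$ and large $k$, condition {\bf(H2)} for $u^k$ and $v$ expands to
\[
 f-\rho^k+q(v)-2\<Y^k,v\>-2\<A(v),u^k\>-2\<Z^k,B(v)\>+2c\<u^k,v\>\le0 .
\]
The left side is affine in $(\rho^k,u^k,Y^k,Z^k)$. Averaging and taking the
limit along the attached subsequence, we may replace this quadruple by
$(\rho,X,Y,Z)$. Adding $D$ to both sides then gives
\begin{equation}\label{minty}
 2\<Y-A(v),X-v\>+|Z-B(v)|^2-c|X-v|^2\le D,\qquad v\in V .
\end{equation}
The choice $v=X$ shows that $D\ge|Z-B(X)|^2$. By \eqref{defect}, $D=0$ and
$Z=B(X)$ a.e. At a good point with $D=0$, take $v=X-\lambda y$ with $y\in V$,
divide by $\lambda>0$ and let $\lambda\downarrow0$. By {\bf(H1)},
$\<Y-A(X),y\>\le0$ for all $y$, so $Y=A(X)$. Now $D=0$ says that
$\rho=f-q(X)$, and $R(X)$ is integrable by \eqref{coer}. Hence $X$ is a
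solution. It is unique by \eqref{stab}.

(d) \emph{The Markov property.} This is the usual consequence of
\eqref{stab}. If $A,B$ do not depend on $(t,\omega)$, we may take $f,g$
constant. The hypotheses then hold on every stochastic basis and for every
$T$. Solving on Wiener space from $x\in H$ gives a nonanticipating functional
$\Theta_x$. For any cylindrical Brownian motion $W'$, the process
$\Theta_x(W')$ solves the equation driven by $W'$, because this is a property
of the joint law. Put $\mathcal P_tF(x)=\E F(\Theta_x(W)_t)$.

Fix $s$. Then $W'=W_{s+\cdot}-W_s$ is an $(\F_{s+t})$-Brownian motion
independent of $\F_s$. Let $X'(\zeta)$ be the solution driven by $W'$ with
square integrable, $\F_s$-measurable initial value $\zeta$. If $\zeta$ takes
finitely many values, uniqueness gives
$X'(\zeta)=\sum_x1_{\{\zeta=x\}}\Theta_x(W')$, whence
\[
 \E\big[F(X'_t(\zeta))\,\big|\,\F_s\big]=\mathcal P_tF(\zeta).
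\]
For bounded Lipschitz $F$, both sides are $L^2$-continuous in $\zeta$ by
\eqref{stab}. So the identity holds for $\zeta=X_s$, for which
$X'(\zeta)=X_{s+\cdot}$.
\end{proof}

\section{Generalized porous medium and fast diffusion equations}

We recall the setting of \cite[Section 3]{RRW}. Let $(E,\mathscr B,\m)$ be a
$\sigma$-finite measure space with $\mathscr B$ countably generated, and
write $\m(u)=\int u\d\m$. Let $L$ be a negative definite self-adjoint
operator on $L^2(\m)$ with trivial kernel, and let $\mathscr E$ be the
quadratic form of $-L$. Denote by $\F_e$ the completion of the form domain in
the norm $\mathscr E(\cdot,\cdot)^{1/2}$, and put $H=\F_e^*$.

Let $N$ be a Young function: it is even and convex, vanishes only at $0$, and
$N(s)/s$ tends to $0$ as $s\to0$ and to $\infty$ as $s\to\infty$. Write
$\iota=1$ if $\m(E)<\infty$ and $\iota=0$ otherwise. We assume the
$\Delta_2$-condition $N(2s)\le C(N(s)+\iota)$, and the same for the conjugate
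function $N^*$. The Orlicz space $L_N$ has the norm
$\|u\|_{L_N}=\inf\{\lambda>0:\m(N(u/\lambda))\le1\}$. It consists of all $u$
with $\m(N(u))<\infty$, and it is reflexive with dual $L_{N^*}$; see
\cite[Chapter 1]{RZ}. Let $V$ be the set of $u\in L_N$ for which
$\varphi\mapsto\m(u\varphi)$ is $\F_e$-bounded on $\F_e\cap L_{N^*}$. The
standing assumptions are:
\begin{enumerate}
\item[\bf(L1)] $\F_e\subset L^1(g_0\m)$ continuously, for some strictly
positive $g_0\in L^1(\m)\cap L^\infty(\m)$.
\item[\bf(N1)] $\F_e\cap L_{N^*}$ is dense in $\F_e$ and in $L_{N^*}$.
\item[\bf(N2)] $V$ is dense in $H$ and in $L_N$.
\end{enumerate}
By {\bf(N1)}, $V$ embeds in $H$. With the norm $\|u\|=\|u\|_{L_N}+|u|$ it is
a closed subspace of $L_N\times H$, hence reflexive. For
$\varphi\in\F_e\cap L_{N^*}$ the element
$L\varphi=-\mathscr E(\varphi,\cdot)$ of $H$ satisfies
$\<L\varphi,u\>=-\m(\varphi u)$ for $u\in V$, by the definition of the inner
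product of $H$. By {\bf(N1)}, the same formula gives the continuous extension
$L:L_{N^*}\to V^*$.

Let $\Psi$ and $\Phi_0$ be progressively measurable real functions of
$(t,s,\omega)$, continuous in $s\in\R$. Let
$\Phi(t,s)=\beta_ts+\Phi_0(t,s)$ with $\beta$ bounded and progressively
measurable. We often omit $(t,\omega)$. Assume that $\Psi$ is nondecreasing
in $s$ and that
\begin{equation}\label{Psi}
 N(s)-\iota f^0\le s\Psi(s)\le c_0\big(N(s)+\iota f^0\big)
\end{equation}
for some $c_0\ge1$ and some integrable process $f^0\ge0$. Assume also one of
the following.
\begin{enumerate}
\item[\bf(A1)] $\Phi_0=0$.
\item[\bf(A2)] $N(s)=\sum_{i=1}^l\varepsilon_i|s|^{r_i+1}$ with
$\varepsilon_i,r_i>0$. The operator $L^{-1}$ acts on $L_N$ and is bounded,
with norm $\ell_i$, for each of the norms $\|\cdot\|_{r_i+1}$ of
$L^{r_i+1}(\m)$. There are $\delta_i>0$ and $\varepsilon\in(0,1)$ with
\begin{gather*}
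 (s-s')(\Psi(s)-\Psi(s'))\ge\sum_i\delta_i|s-s'|^{r_i+1},\\
 |\Phi_0(s)-\Phi_0(s')|\le\sum_i\frac{\delta_i}{\ell_i}|s-s'|^{r_i},\qquad
 |\Phi_0(s)|\le\varepsilon\sum_i\frac{\varepsilon_i}{\ell_i}|s|^{r_i}.
\end{gather*}
\end{enumerate}
These are the two alternatives of \cite{RRW}, without the condition
$(\Psi4)$ imposed there, which we do not need. As in that paper, the drift of
\eqref{PM} is understood as $A=L\Psi+\bar\Phi$, that is,
\begin{equation}\label{A}
 \<A(t,v),u\>=-\m(\Psi(t,v)u)+\beta_t\<v,u\>-\m(\Phi_0(t,v)L^{-1}u),
\end{equation}
where the last term is absent under {\bf(A1)}.

Finally, let $B$ be progressively measurable and Lipschitz in $v$ for the
norm of $H$, uniformly in $(t,\omega)$, with
$\E\int_0^T|B(t,0)|^2\d t<\infty$. The last requirement is tacit in
\cite{RRW}: it is {\bf(H3)} at $v=0$, and without it the stochastic integral
need not exist.

\begin{prp}\label{PP}
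Formula \eqref{A} defines a progressively measurable map with values in
$V^*$. Conditions {\bf(R)} and {\bf(H1)}--{\bf(H4)} hold with
$R(v)=\m(N(v))+|v|^2$.
\end{prp}

\begin{proof}
The function $R$ is lower semicontinuous by Fatou's lemma, hence Borel.
Convexity gives $\|v\|_{L_N}\le1+\m(N(v))$. Iterating the
$\Delta_2$-condition gives some $p\ge2$ with
$N(\lambda s)\le C\lambda^p(N(s)+\iota)$ for $\lambda\ge1$. Apply this with
$\lambda=1+\|v\|_{L_N}$ and $s=v/\lambda$. We get
$\m(N(v))\le C(1+\|v\|)^p$, and {\bf(R)} follows.

For $r,s\in\R$ let $a=|r|\vee|s|$. Since
$\Psi(-a)\le\Psi(s)\le\Psi(a)$, \eqref{Psi} gives
\begin{equation}\label{b1}
 |r\Psi(s)|\le\max\{a\Psi(a),-a\Psi(-a)\}
 \le c_0\big(N(r)+N(s)+\iota f^0\big).
\end{equation}
In particular $N^*(\Psi(s)/c_0)\le N(s)+\iota f^0$, so $\Psi(v)\in L_{N^*}$
for $v\in V$. Under {\bf(A2)}, H\"older's inequality gives
\begin{equation}\label{b2}
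 \m(|\Phi_0(v)L^{-1}u|)\le\varepsilon\sum_i\varepsilon_i
 \|v\|_{r_i+1}^{r_i}\|u\|_{r_i+1}\le\m(N(v))+\m(N(u)).
\end{equation}
These bounds show that $A(t,v)\in V^*$ and that {\bf(H4)} holds.

For $u=v$ the middle term of \eqref{b2} equals $\varepsilon\,\m(N(v))$. Put
$\varepsilon=0$ under {\bf(A1)}. In both cases \eqref{Psi} yields
\[
 2\<A(v),v\>+|B(v)|^2\le-2(1-\varepsilon)\m(N(v))+C|v|^2+Cf^0+2|B(0)|^2,
\]
which implies {\bf(H3)}. Under {\bf(A2)}, H\"older's inequality also gives
\[
 \big|\m\big((\Phi_0(u)-\Phi_0(v))L^{-1}(u-v)\big)\big|
 \le\sum_i\delta_i\|u-v\|_{r_i+1}^{r_i+1}
 \le\m\big((\Psi(u)-\Psi(v))(u-v)\big).
\]
So in both cases $\<A(u)-A(v),u-v\>\le\beta|u-v|^2$, and {\bf(H2)} follows.

If $v_k\to v$ in $V$, every subsequence has a further one that converges
$\m$-a.e.\ and is dominated by an element of $L_N$. By \eqref{b1}, the bound
on $\Phi_0$ and dominated convergence, $\<A(t,v),u\>$ is continuous in $v$.
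This gives {\bf(H1)}. For fixed $u,v$ the same expression is progressively
measurable by Fubini's theorem. Since $V$ and $V^*$ are separable, $A$ is
progressively measurable.
\end{proof}

In \cite{RRW} solutions are sought in
$K=L_N(\mathrm dt\times\m\times P)\cap L^2(H)$. By the $\Delta_2$-condition,
a $V$-valued process $z$ belongs to this space exactly when
$\E\int_0^TR(z_t)\d t<\infty$. The two notions of solution therefore agree,
and Proposition \ref{PP} gives \cite[Theorem 3.9]{RRW}:

\begin{thm}\label{TPM}
Under the assumptions of this section, for each $\F_0$-measurable $X_0$ with
$\E|X_0|^2<\infty$ the equation
\[
 \mathrm dX_t=\big(L\Psi(t,X_t)+\bar\Phi(t,X_t)\big)\d t+B(t,X_t)\d W_t
\]
has exactly one solution. It is continuous in $H=\F_e^*$, satisfies
$\E\sup_{t\le T}|X_t|^2<\infty$, and has the other properties stated in
Theorem \ref{T} and Proposition \ref{P}.
\end{thm}

\section{Appendix: It\^o's formula for the squared norm}

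The hypothesis below involves neither $R$ nor a space of processes. Unlike
\cite[Theorem 4.2]{RRW}, we assume that the paths are bounded in $H$. This
was known beforehand in both places where the formula was used. We begin with
a deterministic fact.

\begin{lem}\label{shift}
Let $x\in L^1(0,T;V)$, $y\in L^1(0,T;V^*)$ and $0\le\gamma\in L^1(0,T)$, all
extended by zero to $\R$. Suppose that
$|\<y_r,x_s\>|\le\gamma_r+\gamma_s$ for all $r,s$ outside a Lebesgue null
set. Then
\[
 \theta(a):=\int_0^T|\<y_r,x_{r+a}-x_r\>|\d r\longrightarrow0\qquad(a\to0).
\]
\end{lem}

\begin{proof}
Translations are continuous in $L^1(\R;V)$, so the integrand tends to zero in
measure. It is bounded by $3\gamma_r+\gamma_{r+a}$, and the translates of
$\gamma$ are uniformly integrable. Apply Vitali's theorem.
\end{proof}

\begin{thm}\label{TI}
Let $X_0$ be $\F_0$-measurable with values in $H$. Let $Y$ and $Z$ be
progressively measurable with values in $V^*$ and $\HS$, with
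$\int_0^T(\|Y\|_*+|Z|^2)\d t<\infty$ a.s. Put
\[
 X_t=X_0+\int_0^tY_s\d s+\int_0^tZ_s\d W_s .
\]
Suppose that, almost surely, $\sup_{t\le T}|X_t|<\infty$ and there is
$\gamma\in L^1(0,T)$ such that
\[
 X_s\in V,\qquad\|X_s\|\le\gamma_s,\qquad
 |\<Y_r,X_s\>|\le\gamma_r+\gamma_s
\]
for all $r,s$ outside a Lebesgue null set. Then, almost surely, $X$ is
continuous in $H$ and for all $t\in[0,T]$
\begin{equation}\label{Ito}
 |X_t|^2=|X_0|^2+\int_0^t\big(2\<Y_s,X_s\>+|Z_s|^2\big)\d s
 +2\int_0^t\<X_s,Z_s\d W_s\>.
\end{equation}
\end{thm}

\begin{proof}
As the limit of $P_nX$, the process $X$ is progressively measurable in $H$.
Write $X=I+M$, where $I_t=\int_0^tY\d s$ and $M_t=X_0+\int_0^tZ\d W$. All
processes are set equal to zero outside $[0,T]$. For a process $S$ and $h>0$
put
\[
 \Delta S_s=S_s-S_{s-h},\qquad S^h_t=\frac1h\int_{t-h}^tS_s\d s,\qquad
 Q_h(S)_t=\frac1h\int_0^t|\Delta S_s|^2\d s .
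\]
We abbreviate $\int\<\phi,\mathrm dX\>=\int\<Y,\phi\>\d s+\int\<\phi,Z\d W\>$,
and likewise for other It\^o processes. Let $\theta$ be the function of Lemma
\ref{shift} for the paths of $X$ and $Y$.

(a) \emph{An identity.} The process $X^h_t=h^{-1}\int_0^t\Delta X_s\d s$ is
adapted, absolutely continuous in $V$, and zero at $t=0$. Apply Fubini's
theorem to $\<I_t,X^h_t\>$ and the product rule in $H$ to $\<M_t,X^h_t\>$.
Adding the results gives
\[
 \<X_t,X^h_t\>=\int_0^t\<X^h,\mathrm dX\>
 +\frac1h\int_0^t\<X_s,\Delta X_s\>\d s .
\]
Insert $2\<X_s,\Delta X_s\>=|\Delta X_s|^2+|X_s|^2-|X_{s-h}|^2$. The last two
terms integrate to $\int_{t-h}^t|X_s|^2\d s$. Since
$2\<X_t,X_s\>-|X_s|^2=|X_t|^2-|X_t-X_s|^2$, we obtain, almost surely for all
$t\in[0,T]$,
\begin{equation}\label{key}
 |X_t|^2-\frac1h\int_{t-h}^t|X_t-X_s|^2\d s
 =2\int_0^t\<X^h,\mathrm dX\>+Q_h(X)_t .
\end{equation}

(b) \emph{The integral term.} Let $h\to0$. By Lemma \ref{shift},
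\[
 \int_0^T|\<Y_s,X^h_s-X_s\>|\d s\le\frac1h\int_0^h\theta(-a)\d a\to0 .
\]
Moreover $X^h_s\to X_s$ in $H$ for almost every $s$, boundedly, so
$\int_0^T|X^h-X|^2|Z|^2\d s\to0$ a.s. Hence
$\int_0^\cdot\<X^h,\mathrm dX\>\to\int_0^\cdot\<X,\mathrm dX\>$ uniformly in
probability.

The processes $M$ and $P_nX$ satisfy the hypotheses of the theorem with
$V=H$. So \eqref{key} and this convergence hold for them too. By a diagonal
argument there is one sequence $h\to0$ along which all these countably many
integrals converge uniformly, almost surely. From now on $h$ runs through
this sequence, and $\omega$ is fixed outside a null set.

(c) \emph{The quadratic term.} Let $t\in(0,T]$. Since $M$ and $P_nX$ are
continuous in $H$ on $[0,T]$, the average on the left of \eqref{key} tends to
zero for them. Comparison with the classical formula \eqref{classical} gives
\[
 Q_h(M)_t\to Q_t:=|X_0|^2+\int_0^t|Z|^2\d s,\qquad
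 Q_h(P_nX)_t\to|P_nX_0|^2+\int_0^t|P_nZ|^2\d s .
\]
The second limit increases to $Q_t$ as $n\to\infty$. Now $\Delta I=\Delta
X-\Delta M$ takes values in $H$, and expanding $|\Delta X-\Delta I|^2$ shows
that
\begin{equation}\label{squeeze}
 |P_n\Delta X|^2\le|\Delta X|^2\le|\Delta M|^2+2\<\Delta I,\Delta X\>.
\end{equation}
As $\Delta I_s=\int_0^hY_{s-a}\d a$, and $\Delta X_s\in V$ for almost every
$s$, Lemma \ref{shift} gives
\[
 \frac1h\int_0^T|\<\Delta I_s,\Delta X_s\>|\d s
 \le\frac1h\int_0^h\big(\theta(a)+\theta(a-h)\big)\d a\to0 .
\]
Integrate \eqref{squeeze} over $[0,t]$, divide by $h$, and let $h\to0$ and
then $n\to\infty$. This proves that $Q_h(X)_t\to Q_t$.

(d) \emph{Conclusion.} Let $F_t$ be the right side of \eqref{Ito}. It is
continuous in $t$, and $F_0=|X_0|^2$. By \eqref{key}, (b) and (c),
\[
 |X_t|^2-F_t=\lim_{h\to0}\frac1h\int_{t-h}^t|X_t-X_s|^2\d s
 \qquad\text{for every }t\in(0,T].
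\]
Thus $|X_t|^2\ge F_t$ for every $t$. By Lebesgue's differentiation theorem,
equality holds for almost every $t$, hence on a dense set. Since $X$ is
continuous in $V^*$, \eqref{lsc} then gives $|X_t|^2\le F_t$ for every $t$.
This proves \eqref{Ito}.

Finally, $X$ is bounded in $H$ and continuous in $V^*$, so it is weakly
continuous in $H$. Its norm is continuous by \eqref{Ito}. Therefore $X$ is
continuous in $H$.
\end{proof}

\end{document}
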